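\documentclass[11pt]{article}
\usepackage{a4,amssymb,amsmath,theorem}
{\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}}
{\theorembodyfont{\upshape}
\newtheorem{remark}[theorem]{Remark}}
\newenvironment{proof}[1]{{\em Proof{#1}}.}{\hspace*{\fill}$\square$\vspace{2ex}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\kz}{{\cal Z}}
\newcommand{\kf}{{\cal F}}

\begin{document}

\title{On the Positivity of the Chern Numbers of\\ Hilbert Schemes of K3 Surfaces and of\\ Generalized Kummer Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $X$ be the Hilbert scheme of $n$ points on a K3 surface or the generalized Kummer variety of dimension $2n$. All Chern numbers of $X$ are conjectured to be positive. We prove this for every Chern monomial in which one factor is arbitrary and the others have degree at most $2\varepsilon n$, where $\varepsilon>0$ is an absolute constant. We also reduce the whole conjecture, for these two series, to monomials with a bounded number of factors.
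\end{abstract}

Let $S^{[n]}$ be the Hilbert scheme of $n$ points on a K3 surface, and let $K_n$ be the generalized Kummer variety of dimension $2n$. Up to deformation, and apart from O'Grady's two examples, these are all the known irreducible symplectic manifolds. We write $X_n$ for either of them. The odd Chern classes vanish rationally, so the Chern numbers of interest are
$$c_{2\lambda}(X_n):=\int_{X_n}c_{2\lambda_1}c_{2\lambda_2}\cdots,$$
where $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ is a partition of $n$.

Ellingsrud, G\"ottsche and Lehn \cite{EGL} showed that the Chern numbers of the Hilbert schemes of any surface are universal polynomials in $c_1^2$ and $c_2$. They recorded Thompson's observation that for $n\le7$ these polynomials have nonnegative coefficients. Nieper-Wi\ss kirchen \cite{NW} found the Chern numbers of $K_n$ to be positive for $n\le7$, and asked whether positivity holds for all hyperk\"ahler manifolds. The question is Conjecture 5.8 of \cite{Jiang} and is raised again in \cite{OSV}.

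We prove the following result in all dimensions.

\begin{theorem}\label{main}--- There is an absolute constant $\varepsilon>0$ such that
$$c_{2\lambda}(S^{[n]})>0\quad\mbox{and}\quad c_{2\lambda}(K_n)>0$$
for all $n$ and all partitions $\lambda$ of $n$ with $\lambda_2\le\varepsilon n$.
\end{theorem}

No condition is imposed on the largest part or on the number of parts. The Euler numbers $c_{2n}(X_n)$ are positive by \cite{Goe,GS}, so Theorem \ref{main} is the case $r=1$ of a relative statement.

\begin{theorem}\label{relative}--- There is an absolute constant $\varepsilon>0$ with the following property. Let $r\ge1$, and suppose that for both series, in all dimensions, the numbers $c_{2\lambda}$ with at most $r$ factors are positive. Then $c_{2\lambda}(X_n)>0$ whenever $\lambda_{r+1}\le\varepsilon n$.
\end{theorem}

\begin{corollary}--- There is an integer $r_0$ such that all the numbers $c_{2\lambda}(S^{[n]})$ and $c_{2\lambda}(K_n)$ are positive as soon as those with at most $r_0$ factors are.
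\end{corollary}

\begin{proof}{} Take $r_0\ge1/\varepsilon$. Then $\lambda_{r_0+1}\le\varepsilon n$ for every partition of $n$.
\end{proof}

These results fall short of the full conjecture. They leave open the monomials with two or more factors of degree greater than $2\varepsilon n$, as well as Thompson's statement about coefficients. The constant $\varepsilon$ is effective, but very small.

The closest earlier work concerns the Chern character. Oberdieck, Song and Voisin \cite{OSV} computed $\int ch_{2n}$ for both series and determined the sign of all Chern character numbers of $K_n$. Such signs do not carry over to Chern classes, because Newton's formulae alternate and the cancellation is severe: the Euler number of $K_n$ grows polynomially, while the terms that add up to it grow exponentially. Wang and Zhou \cite{WZ} study integrals of one total Chern class against Chern characters and prove that they are quasimodular when the canonical class is trivial.

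The proof has three steps. Sections 1 and 2 describe how the generating series of a genus on the two families changes when its multiplicative class is multiplied by a second one. This lets us absorb the large factors into a series with positive coefficients, about which nothing else needs to be known. Sections 3 and 4 write the contribution of the remaining factors as a positive combination of polynomials in the power sums, each without zeros in a large polydisc. Section 5 shows that such a polynomial has a positive coefficient at every monomial whose exponents are not too large. The passage from zero-free regions to signs is modelled on the link between hard-core gases and the Lov\'asz local lemma \cite{SS}.

\section{Genera and hook lengths}

Let $v=(v_1,v_2,\ldots)$ be indeterminates, $v_j$ having weight $j$. For a compact symplectic variety $X$ with Chern roots $\pm x_i$ put
$$\phi_v(X):=\int_X\exp\sum_{i,j}v_j(-x_i^2)^j .$$
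Let $p_j(s)$ be the power sums of variables $s_1,s_2,\ldots$. The substitution
\begin{equation}\label{subst}
v_j=(-1)^{j-1}p_j(s)/j
\end{equation}
turns the integrand into $\prod_a(1+c_2s_a+c_4s_a^2+\cdots)$. The coefficient of $s^\lambda$ in $\phi_v(X)$ is then $c_{2\lambda}(X)$. We set $D=q\,d/dq$ and
$$U_v:=\sum_{n\ge1}\phi_v(K_{n-1})\frac{q^n}{n},\qquad Z_v:=\sum_{n\ge0}\phi_v(S^{[n]})\,q^n.$$
Consider the following sum over all partitions, in which $h$ runs through the hook lengths of $\nu$:
$$\kz:=\sum_\nu\prod_h\frac{q}{\hbar^2h^2}\exp\sum_jv_j(\hbar h)^{2j}.$$

\begin{lemma}\label{hooks}--- One has $\log\kz=\hbar^{-2}F_0+F_1+O(\hbar^2)$, with $U_v=D^3F_0$ and $Z_v=\exp(24F_1)$.
\end{lemma}

\begin{proof}{} Let $f$ be the multiplicative class given by $\exp\frac12\sum v_j(-x^2)^j$. Let $\kz(q;t_1,t_2)$ be the generating series of the equivariant integrals of $f(T)$ over $(\IC^2)^{[n]}$. For $t_1=-t_2=i\hbar$ the tangent weights are $\pm i\hbar h$, and we recover $\kz$.

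As $(\IC^2)^{[n]}$ is proper over $\IC^{(n)}\times\IC^{(n)}$, poles occur only along $t_1t_2=0$. The products $\kz(q;t_1,t_2)\kz(qe^{at_1};-t_1,t_2)$, for $a=0,1$, are integrals over the Hilbert schemes of $\IP^1\times\IC$, so they are regular along $t_1=0$. Comparing their logarithms we see that $\log\kz$ has at most a simple pole there. By symmetry, and since $f$ is even,
$$t_1t_2\log\kz=F_0+F_1t_1t_2+\widetilde F\,(t_1+t_2)^2+(\mbox{terms of degree}\ge4).$$
For a toric surface $Y$ with a line bundle $L$, let $L_n$ be the induced line bundle on $Y^{[n]}$. Bott's formula gives
$$\log\sum_nq^n\int_{Y^{[n]}}f(T)e^{c_1(L_n)}=\tfrac12L^2\,D^2F_0+c_2(Y)F_1+c_1^2(Y)\widetilde F .$$
By universality (\cite[Theorem 4.2]{EGL}, in the form used in \cite{NW}) this holds for all surfaces. The formula for $Z_v$ follows. For an abelian surface $A$ one has
$$L^2\int_{K_{n-1}}f(T)e^{c_1(L_n)}=2n^2\int_{A^{[n]}}f(T)e^{c_1(L_n)},$$
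see \cite{NW}. The terms linear in $L^2$ give $\phi_v(K_{n-1})=n^4[q^n]F_0$.
\end{proof}

\section{Changing the genus}

Let $U=q+\cdots$ be a power series. A prime denotes $D$, and $\int$ denotes its inverse on series without constant term. Define a column vector $\psi=(\psi_a)_{a\ge0}$ and two symmetric matrices by
$$\psi_0=1,\qquad\psi_a=\iint U\psi_{a-1},\qquad\Omega=\int\psi'\psi'^{\,t},\qquad E=\int U\psi\psi^t .$$
Put $w_0=0$, $w_j=(2j)!\,v_j$ and $W=(w_{a+b})_{a,b\ge0}$. With $M=(1+\Omega W)^{-1}$ we set
$$\Psi=\psi^tWM\psi,\qquad J=1-\psi'^{\,t}WM\psi,\qquad\Delta=\det(1+\Omega W).$$
These converge $q$-adically, because $\psi_a$ is divisible by $q^a$ and $\Omega_{ab}$ by $q^{a+b}$. The {\em transform of $U$ by $v$} is the series $\hat U$ given by
$$\hat q=qe^{-\Psi},\qquad\hat U(\hat q)=UJ^{-4}.$$
This is a formal version of the classical binary Darboux transformation (see \cite{MS}), applied to the equation $\psi''=t^2U\psi$.

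Let $\Sigma$ be the shift, so that $(\Sigma\psi)_a=\psi_{a-1}$ and $(\Sigma\psi)_0=0$. Then
\begin{equation}\label{basic}
\psi''=U\Sigma\psi,\qquad W\Sigma=\Sigma^tW,\qquad\Sigma E=\psi'\psi^t-\Omega .
\end{equation}

\begin{lemma}\label{darboux}--- i) $1-\Psi'=J^2$ and $\det(1-W\Sigma E)=J\Delta$.

ii) The vector $\hat\psi$ and the matrix $\hat\Omega$ attached to $\hat U$ are $M\psi$ and $M\Omega$.

iii) Transforming by $u$ and then by $v$ is the same as transforming by $u+v$. Under this composition $\Psi$ is additive, and $J$ and $\Delta$ are multiplicative.
\end{lemma}

\begin{proof}{} The matrix $WM$ is symmetric, and $M'=-M\psi'\psi'^{\,t}WM$. Hence $\Psi'=2(1-J)-(1-J)^2$. By (\ref{basic}), $1-W\Sigma E$ is the rank one perturbation $1+W\Omega-W\psi'\psi^t$. This proves i).

Put $\xi=M\psi$, $\chi=M\psi'$ and $b=\psi'^{\,t}W\chi$. Then
$$\xi'=J\chi,\qquad\chi'=UM\Sigma\psi-b\chi,\qquad J'=-U\psi^tW\Sigma\xi-bJ,$$
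so that $(\chi/J)'=UJ^{-2}M(J\Sigma\psi+\psi'\psi^tW\Sigma\xi)$. From (\ref{basic}) and its transpose we get
$$(\psi'\psi^t-\Omega)W\Sigma\xi=\Sigma E\Sigma^tW\xi=\Sigma(\psi\psi'^{\,t}-\Omega)W\xi=\Sigma\xi-J\Sigma\psi .$$
Therefore $(\chi/J)'=UJ^{-2}\Sigma\xi$. The derivation $\hat D=\hat q\,d/d\hat q$ equals $J^{-2}D$, so $\hat D\xi=\chi/J$ and $\hat D^2\xi=\hat U\Sigma\xi$. Thus $\hat\psi=\xi$. Moreover $\hat\Omega'=\chi\chi^t=(M\Omega)'$, which proves ii).

For iii), mark the two steps by the indices $1$ and $2$, and leave the transform by $u+v$ unmarked. By ii),
$$M_2M_1=(1+\Omega(W_1+W_2))^{-1}=M.$$
Hence $\Delta=\Delta_1\Delta_2$, and both routes lead to the vector $M\psi$. Its derivative is $JM\psi'$ by one route and $J_1J_2M\psi'$ by the other. So $J=J_1J_2$, and i) gives $\Psi=\Psi_1+\Psi_2$.
\end{proof}

\begin{theorem}\label{transform}--- Form $\Psi$, $J$ and $\Delta$ from $U=U_u$ and $v$. Then
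$$U_{u+v}(\hat q)=U_u\,J^{-4},\qquad Z_{u+v}(\hat q)=Z_u\,e^{-\Psi}J^{-14}\Delta^{-24}.$$
\end{theorem}

For $u=0$ a formula of this shape for $Z_v$ was conjectured by Oberdieck \cite{Ob}. The application below needs arbitrary $u$.

\medskip
\begin{proof}{} By Lemma \ref{darboux} iii) we may assume $u=0$. Then $U=q$, $Z_u=1$ and $\psi_a=q^a/a!^2$. We use $\hat q$ as the counting variable in $\kz$.

Define functions $Q_l$ of a partition $\nu$ by
$$\sum_lQ_lt^l=\hbar t\sum_{i\ge1}e^{\hbar t(\nu_i-i+1/2)},$$
so that $Q_0=1$ and $Q_1=0$. By \cite[Theorem 13.5]{CMZ}, the sum $\sum_{j,h}v_j(\hbar h)^{2j}$ equals $\hbar^{-2}{\cal V}(Q)$ up to a constant of order $\hbar^2$, where
$${\cal V}(Q)=\tfrac12\sum_{a+b\ge2}w_{a+b-1}Q_{2a}Q_{2b}-\tfrac12\sum_{a,b\ge1}w_{a+b}Q_{2a+1}Q_{2b+1}.$$
By \cite{OP},
$$\sum_\nu\frac{(\hat q/\hbar^2)^{|\nu|}}{\prod h^2}\exp\Big(\hbar^{-2}\sum_{l\ge2}x_lQ_l\Big)=\exp\sum_{g\ge0}\hbar^{2g-2}G_g(x),$$
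where $G_g$ is the genus $g$ Gromov--Witten potential of $\IP^1$, with $x_l$ coupled to $\tau_{l-2}(pt)$.

We recall what the recursion relations in genus $0$ and $1$ say about these potentials (\cite{DW}; see also \cite{NS}). Suppose the $x_l$ with $l$ odd vanish. Put $T_a=x_{2a+2}$, and define $q$ by $\hat q=q\exp(-T^t\psi(q))$. The second derivatives of $G_0$ are then the two-point invariants evaluated at $q$:
$$\partial_{2a+2}\partial_{2b+2}G_0=\frac{q^{a+b+1}}{a!^2b!^2(a+b+1)}=E_{ab},\qquad
\partial_{2a+1}\partial_{2b+1}G_0=\frac{ab\,q^{a+b}}{a!^2b!^2(a+b)}=\Omega_{ab},$$
and those of mixed parity vanish. In genus one,
$$24\,G_1=-2\log(1-T^t\psi')-T^t\psi .$$
The divisor equation gives $\hat D\partial_{2b}G_0=E_{0,b-1}=\psi_b'$ at fixed $T$. Integrating, we find $\partial_{2b}G_0=(\psi-\Omega T)_b$.

Up to a factor $1+O(\hbar^2)$, the series $\kz$ is obtained by applying $\exp\hbar^{-2}{\cal V}(\hbar^2\partial_x)$ to $\exp\sum\hbar^{2g-2}G_g$ and setting $x=0$. By Wick's formula, $F_0$ is the critical value of $G_0(x)-\sum x_lQ_l+{\cal V}(Q)$, and
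$$F_1=G_1-\tfrac12\log\det\big(1-{\rm Hess}({\cal V})\,{\rm Hess}(G_0)\big)$$
at the critical point. There the odd coordinates vanish, and $\xi=(Q_{2b})_{b\ge0}$ satisfies $T=W\xi$ and $\xi=\psi-\Omega T$. So $\xi=M\psi$, $T^t\psi=\Psi$ and $1-T^t\psi'=J$.

It follows that $\hat DF_0=\xi_1$, whence $\hat D^3F_0=\hat U$ by Lemma \ref{darboux} ii). The even block of the determinant is $\det(1-W\Sigma E)=J\Delta$, and the odd block is $\Delta$. Thus $24F_1=-\Psi-14\log J-24\log\Delta$. Now apply Lemma \ref{hooks}.
\end{proof}

Since $d\log\hat q=J^2\,d\log q$, Lagrange inversion yields
\begin{equation}\label{coeff}
\begin{array}{rcl}
\phi_{u+v}(K_n)&=&(n+1)\,[q^{n+1}]\;U_u\,e^{(n+1)\Psi}J^{-2},\\[1ex]
\phi_{u+v}(S^{[n]})&=&[q^n]\;Z_u\,e^{(n-1)\Psi}J^{-12}\Delta^{-24}.
\end{array}
\end{equation}

\begin{remark}--- When $\phi_u$ is the Euler number, $U_u=\sum n^2\sigma_1(n)q^n$ and $Z_u=\prod(1-q^n)^{-24}$. In this case (\ref{coeff}) gives $c_2c_4(K_3)=6784$, $c_2c_4(S^{[3]})=14720$ and $c_4^2(S^{[4]})=332730$. These agree with the values in \cite{NW} and \cite{EGL}.
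\end{remark}

\section{An expansion in diagrams}

We now polarize (\ref{coeff}). Fix $k\ge1$, positive integers $n_1,\ldots,n_k$, and $I=\{1,\ldots,k\}$. Write $n_A=\sum_{i\in A}n_i$. We work with variables $y_i$ satisfying $y_i^2=0$ and $Dy_i=n_iy_i$, and we form $\psi,\Omega,E,\Psi,J,\Delta$ from
$$U=\sum_{i\in I}n_i^2y_i .$$
Lemma \ref{darboux} i) remains valid, with the same proof. Let $N\ge1$ be an integer with $n_I\le N+1$, let $(\beta,\gamma)$ be $(2,0)$ or $(12,24)$, and put
$$\Xi:=[y^I]\;e^{N\Psi}J^{-\beta}\Delta^{-\gamma}.$$
In $\Psi$, $J$ and $\Delta$ the weight in $v$ equals the degree in $U$. Hence $\Xi$ is a polynomial in the $w_j$, homogeneous of weight $k$. Suppose $U_u=\sum m^2a_mq^m$. Then the part of weight $k$ in $v$ of the series $e^{N\Psi}J^{-\beta}\Delta^{-\gamma}$ of Section 2 is, up to order $q^{N+1}$,
\begin{equation}\label{polar}
\frac1{k!}\sum_{n_1,\ldots,n_k}a_{n_1}\cdots a_{n_k}\,q^{n_I}\;\Xi .
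\end{equation}
In this section and the next we set $w_1=1$.

By definition $\psi_a=\sum_{|A|=a}\pi(A)y^A$, where
$$\pi(A)=\sum_{(i_1,\ldots,i_a)}\prod_{j=1}^a\Big(\frac{n_{i_j}}{n_{i_1}+\cdots+n_{i_j}}\Big)^2$$
is a sum over the orderings of $A$. Put $\ell_i=2\sqrt{n_i}$ and $\ell_A=\sum_{i\in A}\ell_i$.

\begin{lemma}\label{pi}--- If $|A|=a$ and $i\in A$, then
$$a!\,\pi(A)\le\prod_{j\in A}\ell_j\qquad\mbox{and}\qquad(a-1)!\,\pi(A)\le\prod_{j\in A\setminus i}\ell_j .$$
\end{lemma}

\begin{proof}{} Take independent random variables with densities $f_j(x)=n_je^{-n_jx}$ on $x>0$. Then $\pi(A)$ is the probability that two independent samples order $A$ in the same way. In particular $\pi(A)\le\pi(A\setminus i)$, so only the first inequality needs proof.

Let $g(x)$ be the probability density proportional to $x^{-1/2}e^{-x}$. Under $\prod g(x_j)$ every ordering has probability $1/a!$. The Cauchy--Schwarz inequality, applied to each ordering, gives $a!\,\pi(A)\le\prod_j\int f_j^2/g$. Finally $\int f_j^2/g=\frac\pi2n_j^2(2n_j-1)^{-3/2}\le\ell_j$.
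\end{proof}

Adjoin to $I$ an element $0$ with $n_0:=N+1-n_I\ge0$. A {\em frame} is a partition of $\{0\}\cup I$ into {\em cells}, each with a chosen {\em root}, such that $0$ is a root. The other elements of a cell $B$ are its {\em leaves}. The cell containing $0$ is the {\em ground cell}, and the others are {\em ordinary}. Put $d(B)=n_B$ for an ordinary cell and $d(B)=n_B-1$ for the ground cell.

A {\em diagram} consists of a frame and the following data.
\begin{itemize}
\item For each ordinary cell, an {\em edge} $(r,H,A)$. Here $r$ is the root of the cell, $H$ is a set of its leaves, and $A$ is a set of leaves of any one cell. The sets $H$ and $A$ may be empty, and all of them are pairwise disjoint.
\item For each cell, a partition of its remaining leaves into {\em blocks}.
\end{itemize}
Let $\Gamma>0$ be a random variable with the Gamma distribution of parameter $\beta$. Its moments are $\EE\,\Gamma^j=\beta(\beta+1)\cdots(\beta+j-1)$. The {\em weight} of a diagram is the product of the following factors:
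\begin{itemize}
\item $n_r^2/n_B^2$ for an ordinary cell $B$ with root $r$;
\item $w_{1+|H|+|A|}\,\pi(H)\,\pi(A)\,d$ for an edge, where $d=N$ if $A=\emptyset$, and $d=d(B)$ if $\emptyset\ne A\subset B$;
\item $d(B)\,w_{|F|}\,\pi(F)$ for a block $F$ of an ordinary cell $B$;
\item $d(B)\,w_{|F|}\,\pi(F)+[y^F]\big(\Gamma\cdot(1-J)+(1-\gamma)\log\Delta\big)$ for a block $F$ of the ground cell $B$.
\end{itemize}

\begin{proposition}\label{diagrams}--- $\Xi$ is the expectation of the sum of the weights of all diagrams.
\end{proposition}

\begin{proof}{} For a substitution $\hat y_i=y_ie^{-n_i\theta}$, Lagrange's formula reads
\begin{equation}\label{lagrange}
[\hat y^B]f=[y^B]\;f\,e^{n_B\theta}(1-\theta').
\end{equation}
Put $X=J^{-\beta}\Delta^{1-\gamma}$. Taking $\theta=\Psi$ gives $\Xi=[\hat y^I]\,Xe^{(n_0-1)\Psi}J^{-2}\Delta^{-1}$.

Next take $\theta=T^t\psi$, where the $T_a$ are independent variables, constant for $D$. Regard
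$$g=\frac{Xe^{(n_0-1)\theta}}{1-\theta'}\qquad\mbox{and}\qquad\xi=\psi-\Omega T$$
as functions of $\hat y$ and $T$. The derivation $\hat D=(1-\theta')^{-1}D$ multiplies $\hat y^B$ by $n_B$, and $\hat D\xi=\psi'$. So (\ref{lagrange}) gives, for $b\ge1$,
$$g_G:=[\hat y^G]g=[y^G]Xe^{(n_0-1+n_G)\theta},\qquad
\xi_{b,B}:=[\hat y^B]\xi_b=n_B^{-2}[y^B]U\psi_{b-1}e^{n_B\theta}.$$
The second formula shows that $\partial\xi/\partial T=\Sigma E$.

The equation $T=W\xi$ has the solution $T=WM\psi$. At this solution $\theta=\Psi$ and $1-\theta'=J$, and $\det(1-W\,\partial\xi/\partial T)=J\Delta$. Hence $\Xi$ is the coefficient of $\hat y^I$ in $g/\det(1-W\,\partial\xi/\partial T)$ at the solution.

The equation has the form $T=w+\Phi(T)$, with $\Phi_a=\sum_{b\ge1}w_{a+b}\xi_b$ nilpotent. The Lagrange--Good formula \cite{Good} says that the value of $g/\det(1-\partial\Phi/\partial T)$ at its solution is $\sum_\alpha\frac1{\alpha!}\partial^\alpha(\Phi^\alpha g)|_{T=w}$. Therefore
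$$\Xi=\sum_{I=G\sqcup B_1\sqcup\cdots\sqcup B_m}\ \sum_{a_j\ge0,\,b_j\ge1}
\Big(\prod_jw_{a_j+b_j}\frac\partial{\partial T_{a_j}}\Big)\Big(g_G\prod_j\xi_{b_j,B_j}\Big)\Big|_{T=w},$$
where the nonempty sets $B_j$ are unordered.

The $B_j$ are the ordinary cells, and $G\cup\{0\}$ is the ground cell. In $\xi_{b,B}$ the factor $U$ selects the root and $\psi_{b-1}$ selects $H$. The derivative $\partial/\partial T_0$ acts as multiplication by $N$. For $a\ge1$, the derivative $\partial/\partial T_a$ inserts $d(B)\psi_a$ in some cell $B$, and this selects $A$. Finally write
$$X=\EE\exp\big(\Gamma\cdot(1-J)+(1-\gamma)\log\Delta\big).$$
Expanding all exponentials produces the blocks.
\end{proof}

\section{A zero-free region}

We use the criterion of Koteck\'y and Preiss \cite{KP}. Consider finitely many objects $\alpha$, each with a complex activity $z(\alpha)$ and a nonempty finite support of cardinality $|\alpha|$. Their {\em partition function} is the sum of $\prod z(\alpha)$ over all sets of objects with pairwise disjoint supports. It is nonzero if
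\begin{equation}\label{KP}
\sum_{\alpha\ni i}|z(\alpha)|\,e^{|\alpha|}\le1\qquad\mbox{for every point }i.
\end{equation}

Let $\delta>0$ be small, and put
$$R=\delta\sqrt{N/k},\qquad\eta=3\sqrt\delta,\qquad\rho=4e^3 .$$
Throughout this section the $w_j$ are complex numbers with
\begin{equation}\label{disc}
w_1=1,\qquad|w_j|\le(2j)!\,R^{j-1}.
\end{equation}
All implied constants are absolute.

A {\em region} is a nonempty set $L\subset I$ together with a {\em scale} $\sigma$ such that $n_L\le2\sigma$ and $R\,\ell_L\le\eta\sigma$. In particular $R/\sigma\le\eta$. For subsets $A$ and $F$ of a region, with $|F|\ge2$, put
\begin{eqnarray*}
\omega(A)&=&(2|A|)!\;\pi(A)\,(9\rho R/\sigma)^{|A|},\\
\kappa(F)&=&|w_{|F|}|\,\pi(F)+n_F^{-1}\Big(\big|[y^F]J\big|+23\,\big|[y^F]\log\Delta\big|\Big).
\end{eqnarray*}

\begin{lemma}\label{loads}--- Let $(L,\sigma)$ be a region and $i\in L$. If $\delta$ is small enough, then, summing over subsets of $L$,
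$$\sum_{A\ne\emptyset}\omega(A)=O(\eta),\qquad\sum_{A\ni i}\omega(A)=O(R/\sigma),\qquad
\sum_{F\ni i,\ |F|\ge2}\rho^{|F|}\kappa(F)\,\sigma^{1-|F|}=O(\eta).$$
\end{lemma}

\begin{proof}{} Lemma \ref{pi} and $(2a)!\le4^aa!^2$ give
\begin{equation}\label{omega}
\sum_{|A|=a}\omega(A)\le(36\rho\eta)^a,\qquad
\sum_{|A|=a,\ A\ni i}\omega(A)\le a^2\,\frac{36\rho R}\sigma\,(36\rho\eta)^{a-1}.
\end{equation}
The first two claims follow.

For nonempty $C\subset L$ put
$$\tau(C)=(\rho/\sigma)^{|C|}\,|w_{|C|}|\sum_{C=A\sqcup A'}\pi(A)\pi(A')\le R^{-1}\sum_{C=A\sqcup A'}\omega(A)\omega(A').$$
By (\ref{omega}), the sum of $\tau(C)$ over $C\ni i$ with $|C|\ge2$ is $O(\eta/\sigma)$, while $\tau(\{i\})=O(1/\sigma)$. Multiply by $n_i$ and sum over $i$. This shows that $\sum n_C\tau(C)$ is $O(\eta)$ over the sets with $|C|\ge2$, and $O(1)$ over the singletons.

Now expand
$$1-J=\sum_{m\ge1}(-1)^{m-1}\psi'^{\,t}W(\Omega W)^{m-1}\psi,\qquad
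\log\Delta=\sum_{m\ge1}\frac{(-1)^{m-1}}m{\rm tr}\,(\Omega W)^m,$$
using
$$\Omega_{ab}=\sum_{|A|=a,\,|A'|=b}\frac{n_An_{A'}}{n_A+n_{A'}}\,\pi(A)\pi(A')\,y^Ay^{A'}\qquad(a,b\ge1).$$
Let $C_j$ be the union of the two sets adjacent to the $j$-th factor $W$. We obtain
$$(\rho/\sigma)^{|F|}\kappa(F)\le25\sum_{m\ge1}\ \sum_{F=C_1\sqcup\cdots\sqcup C_m}\ \prod_{j<m}\min(n_{C_j},n_{C_{j+1}})\prod_j\tau(C_j).$$
Only $C_m$ can be a singleton here, because $\psi_0'=0$.

Suppose $i\in C_l$. Bound each minimum by the member whose index is farther from $l$. Every $C_j$ with $j\ne l$ then carries exactly one factor $n_{C_j}$. At least $\max(1,m-1)$ of the sets are not singletons. So the sum over $F\ni i$ is at most $\sigma^{-1}\sum_mm\,O(1)^m\eta^{\max(1,m-1)}=O(\eta/\sigma)$.
\end{proof}

Call $f\in\IR[w_2,w_3,\ldots]$ {\em admissible} if it has weight at most $k$, satisfies $f(0)>0$, and has no zero in the polydisc (\ref{disc}).

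\begin{proposition}\label{mixture}--- There is an absolute constant $\delta>0$ such that $\Xi|_{w_1=1}$ is an integral of admissible polynomials against a nonzero positive measure.
\end{proposition}

\begin{proof}{} {\em Grouping the diagrams.} A cell $B$ with $l$ leaves is {\em good} if $n_B\ge\delta lN/k$, and {\em bad} otherwise. Cells without leaves are good. Breaking up all bad cells into single points turns any frame into one whose cells are all good. Fix such a frame $\kf$, and consider the diagrams that lead to it.

We attach regions to $\kf$. The set of leaves of a cell $B$, if nonempty, is a region of scale $n_B$, since $2R\sqrt{ln_B}\le2\sqrt\delta\,n_B$. The set $L_*$ of those $i\in I$ that form a cell by themselves is, if nonempty, a region of scale $N$, since $2R\sqrt{k(N+1)}\le3\delta N$. These regions are disjoint, and their scales add up to at most $3N$. Note also that $Rk/N\le2\delta$.

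Call an edge trivial if $H=A=\emptyset$, and a block trivial if it has one element. The diagram on $\kf$ with only trivial edges and blocks has a positive weight $c(\kf)$, independent of $w_2,w_3,\ldots$. If the ground cell of $\kf$ has leaves, we fix the value of $\Gamma$. Otherwise $c(\kf)$ does not involve $\Gamma$, and we replace each weight by its expectation.

Write the total weight of the diagrams that lead to $\kf$ as $c(\kf)f$. By Proposition \ref{diagrams} it suffices to show that $f$ is admissible. It is real and has weight at most $k$. For $w_2=w_3=\cdots=0$ we have $J=1-\psi_1'$ and $\Delta=1$. All weights are then nonnegative, so $f(0)\ge1$.

\smallskip
{\em Atoms and clusters.} We associate with a diagram three kinds of {\em atoms}:
\begin{itemize}
\item each nontrivial edge, with support $\{r\}\cup H\cup A$;
\item each nontrivial block, which is its own support;
\item for each bad cell a {\em star}. It consists of the root and of {\em tips}, namely the least elements of the blocks and of the nonempty sets $A$ in that cell. A star without tips is omitted.
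\end{itemize}
Given $\kf$, the atoms determine the diagram. Join two atoms if their supports meet, and call the connected components {\em clusters}. Each bad cell lies in the support of one cluster. The weight of a diagram, divided by $c(\kf)$, is a product of factors $z({\cal C})$ that depend only on the individual clusters $\cal C$. Conversely, any clusters with disjoint supports combine to a diagram. So $f$ is the partition function of the clusters.

\smallskip
{\em The size of a cluster.} We claim that
\begin{equation}\label{clusterbound}
|z({\cal C})|\le\prod_{\alpha\in\cal C}(4e)^{|\alpha|}\zeta(\alpha),
\end{equation}
where
$$\zeta(\alpha)=\left\{\begin{array}{ll}
|w_{1+|H|+|A|}|\,\pi(H)\,\pi(A)\,\sigma_H^{-|H|}\sigma_A^{1-|A|}/N&\mbox{for an edge},\\[.5ex]
\kappa(F)\,\sigma_F^{1-|F|}&\mbox{for a block},\\[.5ex]
j!\,(13\delta/k)^j&\mbox{for a star with $j$ tips}.
\end{array}\right.$$
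Here $\sigma_A$ is the scale of the region containing $A$, and $\sigma_\emptyset=N$.

Each leaf of a good ordinary cell contributes the scale of that cell to $c(\kf)$. For such cells the claim can be read off from the weights.

A nontrivial block $F$ of the ground cell $B$ has weight at most $(n_B+\Gamma n_F)\kappa(F)$ in absolute value. Suppose $B$ is good. Each of its leaves contributes $n_B-1+\Gamma n_i$ to $c(\kf)$, and for $n_B\ge2$ this is at least $\frac12(n_B+\Gamma n_i)$. The loss is at most $4^{|F|}$ for a block and $2^{|A|}$ for a set $A$. If $n_B=1$, there is no nontrivial block, and edges with $\emptyset\ne A\subset B$ have weight zero.

Now let $B$ be a bad cell with $l$ leaves and $j$ tips. Each of its elements other than $0$ contributes $N$ to $c(\kf)$. After removing the factors $\zeta$ of the edges and blocks we are left with at most $(n_B/N)^j$ if $B$ is ordinary. If $B$ is the ground cell, the bound is $(13n_B/N)^j$, because for $j$ disjoint subsets $F$ of $B$
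$$\EE\prod_F(n_B+\Gamma n_F)\le n_B^j\sum_{m\le j}\frac{\EE\,\Gamma^m}{m!}=n_B^j\binom{\beta+j}{j}\le(13n_B)^j .$$
As $B$ is bad, $(n_B/N)^j\le(\delta l/k)^j\le e^l\,j!\,(\delta/k)^j$. Every leaf of $B$ lies in some atom, so the factor $e^l$ can be distributed among the atoms. This proves (\ref{clusterbound}).

\smallskip
{\em The sum over atoms.} We show that for every $i\in\{0\}\cup I$
\begin{equation}\label{atomsum}
\sum_{\alpha\ni i}\rho^{|\alpha|}\zeta(\alpha)=O(\eta).
\end{equation}
For blocks this is Lemma \ref{loads}. At most $\binom kj+(k+1)\binom k{j-1}$ stars with $j$ tips contain $i$, so the stars contribute $O(\delta)$.

For an edge, (\ref{disc}) and the multinomial bound $(2+2a+2b)!\le2\cdot9^{1+a+b}(2a)!\,(2b)!$ give
$$\rho^{|\alpha|}\zeta(\alpha)\le18\rho\;\omega(H)\,\omega(A)\,\sigma_A/N .$$
The root $r$ determines the region in which $H$ must lie. The sum of $\omega(A)\sigma_A/N$ over all nonempty $A$ in all regions is $O(\eta)$. By Lemma \ref{loads} the three possible positions of $i$ contribute as follows.
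\begin{itemize}
\item If $i=r$, the sum is $O(\eta)$, because $H$ and $A$ are not both empty.
\item If $i\in H$ and $i\notin L_*$, there is one possible root, and the sum is $O(R/\sigma_H)$. If $i\in H\cap L_*$, there are at most $k$ roots, and the sum is $O(Rk/N)$.
\item If $i\in A$, there are at most $k$ roots, and the sum is $O(Rk/N)$.
\end{itemize}
This proves (\ref{atomsum}).

\smallskip
{\em Conclusion.} Choose $\delta$ so that the left hand side of (\ref{atomsum}) is at most $1$. Put $x(\alpha)=(4e^2)^{|\alpha|}\zeta(\alpha)$, so that $\sum_{\alpha\ni i}x(\alpha)e^{|\alpha|}\le1$. Consider rooted trees of distinct atoms in which each atom meets its parent. By induction on the depth, the sum of $\prod x$ over the trees with root $\alpha$ is at most
$$x(\alpha)\exp\sum_{i\in\alpha}\sum_{\alpha'\ni i}x(\alpha')e^{|\alpha'|}\le x(\alpha)e^{|\alpha|}.$$
A cluster containing $i$ has a spanning tree whose root contains $i$. With (\ref{clusterbound}) this gives (\ref{KP}) for the clusters. Hence $f\ne0$.
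\end{proof}

\section{Monomial coefficients}

\begin{lemma}\label{monomial}--- There is an absolute constant $\epsilon_0>0$ with the following property. Let $f\in\IR[p_2,p_3,\ldots]$ have weight at most $k$. Suppose that $f(0)>0$ and that $f$ has no zero with $|p_j|\le R^{j-1}$ for all $j$. Then the symmetric function
$$\widetilde f=p_1^k\,f(p_2/p_1^2,\,p_3/p_1^3,\ldots)$$
has a positive coefficient at $s^\mu$ for every partition $\mu$ of $k$ with $\mu_1\le\epsilon_0Rk$.
\end{lemma}

\begin{proof}{} We may assume $f(0)=1$. For $p$ in the polydisc, the polynomial $t\mapsto f(tp)$ has degree at most $k$ and no zero in the unit disc. So $|\log f|\le k$ on the polydisc of half the size. By Cauchy's estimates, $\log f$ is majorized coefficientwise by
\begin{equation}\label{majorant}
k\prod_{j\ge2}(1-2R^{1-j}p_j)^{-1}.
\end{equation}

Take variables $z_1,\ldots,z_k$ of square zero. Divide them into groups of sizes $\mu_1,\mu_2,\ldots$, and let $s_a$ be the sum of the $a$-th group. Let $g_m$ be the sum of the coefficients of the monomials of degree $m$ in the $z_i$ in $f(p(s))$. Then
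\begin{equation}\label{extract}
\Big(\prod_a\mu_a!\Big)\,[s^\mu]\widetilde f=[z_1\cdots z_k]\widetilde f=\sum_m(k-m)!\,g_m .
\end{equation}

The polynomial $g(t)=\sum g_mt^m$ is the partition function of the nonempty subsets $C\subset\{1,\ldots,k\}$ with activities $t^{|C|}[z^C]\log f$. Let $|t|\le4/k$. The sum in (\ref{KP}) is bounded by $z_i\partial/\partial z_i$ of (\ref{majorant}), evaluated with all $z_l$ equal to the real number $4e/k$. At that point $s_a\le4e\epsilon_0R$, so
$$R^{1-j}p_j\le4e\,(4e\epsilon_0)^{j-1},\qquad kR^{1-j}z_i\frac{\partial p_j}{\partial z_i}\le4ej\,(4e\epsilon_0)^{j-1}.$$
The sum in (\ref{KP}) is therefore $O(\epsilon_0)$. For small $\epsilon_0$ we conclude that $g$ has no zero with $|t|\le4/k$.

The truncated exponential
$$\sum_{m\le k}\frac{t^m}{m!}=\sum_m\binom km\frac{(k-m)!}{k!}\,t^m$$
has no zero with $|t|\le k/4$, since it differs there from $e^t$ by at most $(e/4)^k<e^{-k/4}$.

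We now use Szeg\H o's composition theorem \cite{Sz}. If $\sum\binom kma_mt^m$ has no zero with $|t|\le r_1$, and $\sum\binom kmb_mt^m$ has none with $|t|\le r_2$, then $\sum\binom kma_mb_mt^m$ has none with $|t|\le r_1r_2$. So the real polynomial $\sum(k-m)!\,g_mt^m$ has no zero with $|t|\le1$. It is positive at $t=0$, hence at $t=1$. Now use (\ref{extract}).
\end{proof}

\begin{proof}{ of Theorem \ref{relative}} We may assume $\epsilon_0,\delta\le1$, and we put $\varepsilon=\frac12(\epsilon_0\delta)^2$. Write $\lambda=(\lambda_1,\ldots,\lambda_r,\mu)$ and $k=|\mu|$. If $k=0$ there is nothing to prove. Otherwise $1\le\mu_1\le\varepsilon n$, so $n\ge2$.

In (\ref{coeff}), specialize $u$ as in (\ref{subst}) with $r$ variables $\bar s_1,\ldots,\bar s_r$, and $v$ with further variables $s_1,s_2,\ldots$. Then $c_{2\lambda}(X_n)$ is the coefficient of $\bar s_1^{\lambda_1}\cdots\bar s_r^{\lambda_r}s^\mu$. By hypothesis, each coefficient of $U_u$ and $Z_u$ is a homogeneous polynomial in $\bar s$ in which every monomial of the right degree occurs with a positive coefficient.

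Insert (\ref{polar}) into (\ref{coeff}). Only terms with $n_I\le n$ contribute. Since $N=n\pm1$, they satisfy $n_I\le N+1$, and $N\ge n/2$. Thus $c_{2\lambda}(X_n)$ is a linear combination of the numbers $[s^\mu]\Xi$ with nonnegative coefficients. The coefficient for $n_1=\cdots=n_k=1$ is positive. It remains to show that $[s^\mu]\Xi>0$.

Replacing $s$ by $s/2$ does not affect the sign. It gives
$$w_1=p_1,\qquad w_j=(-1)^{j-1}\frac{(2j)!}{2^jj}\,p_j .$$
Under this substitution, with $p_1=1$, every admissible polynomial satisfies the hypotheses of Lemma \ref{monomial}. From $\mu_1\le k$ and $\mu_1\le\varepsilon n\le(\epsilon_0\delta)^2N$ we get
$$\mu_1\le\epsilon_0\delta\sqrt{Nk}=\epsilon_0Rk .$$
Proposition \ref{mixture} and Lemma \ref{monomial} now give $[s^\mu]\Xi>0$.
\end{proof}

\end{document}
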